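# Modal Logic with Separating Conjunction on Finite Forests: Exact Expressivity and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk, Demri, Fervari and Mansutti proved that ML(∗), modal logic with the separating conjunction on finite forests, lies strictly between modal logic and graded modal logic GML, and that its satisfiability problem is Tower-complete. We sharpen both theorems. We show that ML(∗) is exactly as expressive as the fragment of GML in which counting is applied only to existential formulae and their negations. Two invariance laws characterise the GML formulae expressible in ML(∗), and deciding expressibility is PSpace-complete. We also show that, for every $k\ge1$, satisfiability at modal depth $k$ is complete for $k$-fold exponential time with polynomially many alternations.

## 1 Introduction

A connective that splits a model lets a modal logic count. For instance, $\Diamond p*\Diamond p$ holds when two distinct children satisfy $p$. What can be counted depends on what a split preserves. The composition operator of ambient logic keeps the subtree of each child intact. The separating conjunction $*$ may also cut edges inside that subtree, and so may change the property being counted.

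Bednarczyk, Demri, Fervari and Mansutti [1, 2] compared the two operators on finite forests. Adding the first to basic modal logic ML gives exactly the expressive power of GML. For the second, they proved
$$\mathrm{ML}\prec\mathrm{ML}(*)\prec\mathrm{GML},$$
where $\prec$ means "strictly less expressive than". They also proved that satisfiability for ML(∗) is Tower-complete.

**Our motivations.** These theorems locate ML(∗) only approximately. The second strict inclusion is witnessed by one formula, $\Diamond_{=2}\Diamond_{=1}\top$, through a dedicated game argument. This does not tell us which GML formulae are expressible, or whether they can be recognised.

As for complexity, modal depth one is $\mathrm{AExp_{Pol}}$-complete by [1], where it is also remarked that each further level costs an exponential. However, the reduction in [1, Section 4] spends modal depth at least $k+2$ to obtain $k$-NExpTime-hardness, and no matching upper bound is given. To our knowledge, neither gap has since been closed.

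**Our contributions.** We prove three results.

1. For every $k\ge1$, satisfiability for ML(∗) formulae of modal depth at most $k$ is $k$-$\mathrm{AExp_{Pol}}$-complete (Theorem 3.6).
2. ML(∗) is as expressive as an explicit fragment $\mathrm{GML}^\pm$ of GML, depth for depth. A GML formula is expressible in ML(∗) if and only if it obeys two laws on the multiplicities of siblings (Theorem 4.5).
3. Deciding whether a GML formula is expressible in ML(∗) is PSpace-complete, even with grades in binary (Theorem 5.5).

The first result parallels classifications for modal team logic by Lück [9] and for modal logics with local quantifiers by Fervari and Mansutti [5]. Our lower bound builds on the nested counters of [1, 3]. From [1] we take the idea that an encoding which survives a split must keep its value. Representing variables by separately labelled copies resembles Lück's scopes. The new encoding needs no auxiliary leaves, and it supports alternating second-order quantification.

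The second result is in the spirit of the characterisation of piecewise testable tree languages by identities [4]. It uses the link between existential GML and embeddings studied by Wałęga and Cuenca Grau [12].

The closest result to the third is the PSpace-completeness of deciding whether a GML formula is expressible in ML, due to Kuijer, Tan, Wolter and Zakharyaschev [7]. In our setting one must also compare trees that contain the same small patterns, as in piecewise testable separability [6].

Proofs not given in the body are in the appendices.

## 2 Preliminaries

**Trees and forests.** Let $P$ be a finite set containing the propositions under consideration. A *tree* is a term $a[F]$, where $a\subseteq P$ labels the root and $F$ is a *forest*, that is, a finite multiset of trees. We write $F+G$ for multiset union, $m\cdot t$ for $m$ copies of $t$, and $F(U)$ for the number of members of $F$ in a set $U$. The number of nodes of $t$ is $|t|$. The set of trees of height at most $h$ is $\mathbb T_h$, where a single node has height 0. We write $m=_Km'$ if $\min(m,K)=\min(m',K)$.

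**Prunings.** A *pruning* of a forest is obtained by deleting some nodes together with their descendants. A pruning of a tree must keep the root, and $s\le t$ means that $s$ is a pruning of $t$.

For $N\ge1$, let $F\le_NG$ mean that every pruning of $F$ with at most $N$ nodes is a pruning of $G$. This applies to trees, viewed as one-element forests. The preorder $\le_N$ contains $\le$ and becomes finer as $N$ grows. Its associated equivalence $\simeq_N$ has finite index.

**Lemma 2.1.** *(i) If $F\le_NG$, then $F+H\le_NG+H$ and $a[F]\le_Na[G]$. (ii) If $x\le_Ny$ are trees, then $x+N\cdot y\simeq_NN\cdot y$.*

**Modal logics on trees.** ML has propositions, Boolean connectives and $\Diamond$, with dual $\Box$. GML has the modalities $\Diamond_{\ge m}$, with $m$ in binary, and $a[F]\models\Diamond_{\ge m}\varphi$ if at least $m$ members of $F$ satisfy $\varphi$. We identify $\Diamond$ with $\Diamond_{\ge1}$.

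ML(∗) extends ML with $\varphi*\psi$. This formula holds at a world if the edges of the model can be partitioned into two parts that satisfy $\varphi$ and $\psi$, respectively, at that world. *Modal depth* counts nested diamonds only, and *star depth* counts nested stars.

The truth of a formula of modal depth at most $h$ depends only on the tree reachable from the current world, cut at height $h$ [1, Appendix A]. Hence the semantics of the star reads as follows.

> (∗) $a[F]\models\varphi*\psi$ iff $F=F_1+F_2$ and the trees of $F_1$ and $F_2$ can each be pruned, giving $F_1'$ and $F_2'$, so that $a[F_1']\models\varphi$ and $a[F_2']\models\psi$.

Indeed, each child of the root goes to one part, and it loses those edges below it that go to the other part. In particular, $\langle\le\rangle\varphi:=\top*\varphi$ says that some pruning satisfies $\varphi$. Its dual is written $[\le]\varphi$.

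**Types.** Let $\Sigma$ be a finite set of GML formulae closed under subformulae, with grades at most $g\ge1$ and modal depth at most $d$. The *type* of a tree is $\mathrm{tp}(t)=\{\psi\in\Sigma: t\models\psi\}$.

The type of $a[F]$ is determined by $a$ and by the numbers, capped at $g$, of members of $F$ satisfying each $\psi\in\Sigma$. We may therefore write $\mathrm{tp}(a[X])$ for a multiset $X$ of types. Adding a type that already occurs $g$ times in $X$ does not change $\mathrm{tp}(a[X])$. Put $B=\sum_{i=0}^d(g|\Sigma|)^i$.

**Lemma 2.2.** *If $r\le t$, there is $t'$ with $r\le t'\le t$, $\mathrm{tp}(t')=\mathrm{tp}(t)$ and $|t'|\le B|r|$. Consequently, if $x\le_By$, every type of a pruning of $x$ is the type of a pruning of $y$.*

**Complexity.** Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-$\mathrm{AExp_{Pol}}$ consists of the problems decided by alternating machines in time $\exp_k(n^{O(1)})$ with $n^{O(1)}$ alternations. Reductions run in polynomial time. We use two known facts: ML satisfiability is PSpace-hard [8], and GML satisfiability with binary grades is in PSpace [11]. Both hold on finite trees, since satisfiable formulae of these logics have finite tree models.

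## 3 ML(∗) at Modal Depth $k$ is $k$-AExp$_{\rm Pol}$-complete

### 3.1 A small model property

We define equivalences $\equiv_{h,\sigma}$ on trees by induction on $h$, with a separate counting threshold at each height. Let $\equiv_{0,\sigma}$ be equality of root labels. Write $I_{h,\sigma}$ for the index of $\equiv_{h,\sigma}$, and set
$$K_{h,0}=1,\qquad K_{h,\sigma+1}=2I_{h,\sigma}K_{h,\sigma}.$$
Let $a[F]\equiv_{h+1,\sigma}a'[G]$ if $a=a'$ and $F(E)=_{K_{h,\sigma}}G(E)$ for every class $E$ of $\equiv_{h,\sigma}$.

**Lemma 3.1.** *Trees related by $\equiv_{h,\sigma}$ satisfy the same ML(∗) formulae of modal depth at most $h$ and star depth at most $\sigma$.*

This refines the simulation argument of [1, Section 5.1]. Each class of $\equiv_{h,\sigma}$ is GML-definable, so the lemma also recovers the fact that every ML(∗) formula has a GML equivalent.

Consider a formula of size $n$, so that $|P|,\sigma\le n$. We have
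$$I_{0,\sigma}=2^{|P|},\qquad K_{h,\sigma}=\prod_{\sigma'<\sigma}2I_{h,\sigma'},\qquad I_{h+1,\sigma}\le2^{|P|}(K_{h,\sigma}+1)^{I_{h,\sigma}}.$$
For fixed $h$, both $I_{h,\sigma}$ and $K_{h,\sigma}$ are therefore at most $\exp_{h+1}(n^{O(1)})$. By discarding children above the thresholds, recursively, we find in each class of $\equiv_{k,\sigma}$ a tree with at most
$$\prod_{h<k}(1+I_{h,\sigma}K_{h,\sigma})\le\exp_k(n^{O(1)})$$
nodes. An alternating machine guesses such a tree and evaluates the formula top-down, choosing a child at each diamond and an edge partition at each star. It alternates $O(n)$ times, which gives the upper bound.

### 3.2 Enforcing $\exp_k(n)$ values at depth $k$

Fix $n\ge1$ and a set $\Gamma$ of at least three propositions, called *colours*. We also use propositions $b_i$ and $p_{i,m}$, for $i\in\{1,2\}$ and $1\le m\le n$. A tree is *coloured* if every child of its root has exactly one colour. Define
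$$V_{-1}=\{1,\dots,n\},\qquad V_j=\mathcal P(V_{j-1})\times\mathcal P(V_{j-1}).$$

A *$j$-code* is a tree that represents a *value* $X=(X_1,X_2)\in V_j$. Every tree is a 0-code, with $X_i$ the set of $m$ such that the root satisfies $p_{i,m}$. A tree is a $(j+1)$-code if:

- **(C1)** it is coloured and all its children are $j$-codes;
- **(C2)** for every colour and every value in $V_j$, some child has that colour and that value;
- **(C3)** children with equal values agree on $b_1$ and $b_2$.

Its component $X_i$ is the set of values of the children satisfying $b_i$. The colours and the bits $b_i$ at the root of a code are unconstrained. By induction, every element of $V_j$ is the value of some $j$-code.

**Lemma 3.2.** *If $s\le t$ and both are $j$-codes, they have the same value.*

**Registers and comparisons.** We say that a colour $\gamma$ *holds $X\in V_j$ at depth $\ell\ge1$* if there are nodes $w_1,\dots,w_\ell$ such that:

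- $w_1$ is the only $\gamma$-child of the root;
- $w_{i+1}$ is the only child of $w_i$, for $i<\ell$;
- the subtree at $w_\ell$ is a $j$-code with value $X$.

Write $@^\ell_\gamma\psi:=\Diamond(\gamma\wedge\Diamond^{\ell-1}\psi)$. For propositional $\psi$, express $\Diamond_{=1}\psi$ as $\Diamond\psi\wedge\neg(\Diamond\psi*\Diamond\psi)$. Given a formula $\mathsf{code}_j$ defining the $j$-codes, the following says that $\gamma$ holds some value in $V_j$ at depth $\ell$:
$$\mathsf{reg}^\ell_j(\gamma):=\Diamond_{=1}\gamma\wedge\bigwedge_{1\le i<\ell}@^i_\gamma\Diamond_{=1}\top\wedge@^\ell_\gamma\mathsf{code}_j.$$
For distinct colours $\gamma,\delta$, we compare components with $\mathsf{eq}$ and whole values with $\mathsf{Eq}$:
$$\begin{aligned}
\mathsf{Eq}^\ell_j(\gamma,\delta)&:=\mathsf{eq}^\ell_j(\gamma.1,\delta.1)\wedge\mathsf{eq}^\ell_j(\gamma.2,\delta.2),\\
\mathsf{eq}^\ell_0(\gamma.i,\delta.i')&:=\textstyle\bigwedge_m(@^\ell_\gamma p_{i,m}\Leftrightarrow@^\ell_\delta p_{i',m}),\\
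\mathsf{eq}^\ell_{j+1}(\gamma.i,\delta.i')&:=[\le]\Big(\big(\mathsf{reg}^{\ell+1}_j(\gamma)\wedge\mathsf{reg}^{\ell+1}_j(\delta)\wedge\mathsf{Eq}^{\ell+1}_j(\gamma,\delta)\big)\Rightarrow\big(@^{\ell+1}_\gamma b_i\Leftrightarrow@^{\ell+1}_\delta b_{i'}\big)\Big).
\end{aligned}$$

**Defining codes.** To enforce (C2), we require the value $(\emptyset,\emptyset)$ and closure under inserting one element into a component. Let $\mathsf{code}_0:=\top$. The formula $\mathsf{code}_{j+1}$ is the conjunction of (a)–(d) below, over all pairwise distinct colours $\gamma,\delta,\eta$, all $i\in\{1,2\}$ and, when $j=0$, all $1\le m\le n$.

- **(a)** $\Box(\mathsf{code}_j\wedge\text{“exactly one colour holds”})$.
- **(b)** $[\le]\big((\mathsf{reg}^1_j(\gamma)\wedge\mathsf{reg}^1_j(\delta)\wedge\mathsf{Eq}^1_j(\gamma,\delta))\Rightarrow(@^1_\gamma b_i\Leftrightarrow@^1_\delta b_i)\big)$.
- **(c)** $\Diamond(\gamma\wedge\mathsf{zero})$.
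- **(d)** $\neg\Big(\Box\neg\delta*\big(\rho\wedge\Box(\delta\Rightarrow\mathsf{code}_j)\wedge\neg\langle\le\rangle(\rho\wedge\mathsf{reg}^1_j(\delta)\wedge\mathsf{add})\big)\Big)$.

For $j=0$, let $\mathsf{zero}:=\bigwedge_{i',m'}\neg p_{i',m'}$, let $\rho:=\mathsf{reg}^1_0(\gamma)$, and let
$$\mathsf{add}:=@^1_\delta p_{i,m}\wedge\bigwedge_{(i',m')\ne(i,m)}(@^1_\delta p_{i',m'}\Leftrightarrow@^1_\gamma p_{i',m'}).$$

For $j\ge1$, the colour $\eta$ holds the element to be inserted. Let $\mathsf{zero}:=\Box(\neg b_1\wedge\neg b_2)$, let $\rho:=\mathsf{reg}^1_j(\gamma)\wedge\mathsf{reg}^2_{j-1}(\eta)$, and let
$$\begin{aligned}
\mathsf{add}:=[\le]\Big(&\big(\mathsf{reg}^2_{j-1}(\gamma)\wedge\mathsf{reg}^2_{j-1}(\delta)\wedge\mathsf{reg}^2_{j-1}(\eta)\wedge\mathsf{Eq}^2_{j-1}(\gamma,\delta)\big)\Rightarrow\\
&\big(@^2_\delta b_i\Leftrightarrow(@^2_\gamma b_i\vee\mathsf{Eq}^2_{j-1}(\gamma,\eta))\big)\wedge\big(@^2_\delta b_{3-i}\Leftrightarrow@^2_\gamma b_{3-i}\big)\Big).
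\end{aligned}$$

**Lemma 3.3.** *(i) A tree satisfies $\mathsf{code}_j$ iff it is a $j$-code. (ii) Suppose that, in a coloured tree, $\gamma\ne\delta$ hold $X,Y\in V_j$ at depth $\ell$. Then $\mathsf{eq}^\ell_j(\gamma.i,\delta.i')$ is true iff $X_i=Y_{i'}$.*

By induction, $\mathsf{code}_j$ has modal depth at most $j$, and $\mathsf{reg}^\ell_j$ and $\mathsf{eq}^\ell_j$ have modal depth at most $\ell+j$. Each level of the recursion multiplies the size by a polynomial factor. For fixed $k$, the formula $\mathsf{code}_k$ is thus computable in time polynomial in $n+|\Gamma|$.

### 3.3 Simulating second-order logic

Let $D=\mathcal P(V_{k-2})$. Then $|D|\ge\exp_k(n)$ and $V_{k-1}=D^2$. A $k$-code offers, in each colour, a child for every pair in $D^2$.

Let $\Phi$ be a second-order sentence with atoms $x=y$ and $R(x,y)$, in which every variable is quantified exactly once. Choose $\Gamma$ to contain all its variables. The translation $\tau$ commutes with Boolean connectives, maps $x=x$ to $\top$, and is otherwise given by
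$$\begin{aligned}
\tau(x=y)&:=\mathsf{eq}(x.1,y.1),\\
\tau(R(x,y))&:=\langle\le\rangle\big(\mathsf{reg}(R)\wedge\mathsf{reg}(x)\wedge\mathsf{reg}(y)\wedge\mathsf{eq}(R.1,x.1)\wedge\mathsf{eq}(R.2,y.1)\big),\\
\tau(\exists x\,\psi)&:=\Box x*(\Box\,\mathsf{code}_{k-1}\wedge\Diamond_{=1}x\wedge\tau(\psi)),\\
\tau(\exists R\,\psi)&:=\Box R*(\Box\,\mathsf{code}_{k-1}\wedge\tau(\psi)).
\end{aligned}$$
Here $\mathsf{reg}$ and $\mathsf{eq}$ stand for $\mathsf{reg}^1_{k-1}$ and $\mathsf{eq}^1_{k-1}$.

**Lemma 3.4.** *The formula $\mathsf{code}_k\wedge\tau(\Phi)$ is satisfiable iff $\Phi$ is true over the domain $D$.*

This formula has modal depth at most $k$ and polynomial size. The remaining step is the standard description of computations in second-order logic, as in [10].

**Lemma 3.5.** *Let $L\in k\text{-}\mathrm{AExp_{Pol}}$. From a word $w$ one can compute in polynomial time a number $n$, in unary, and a sentence $\Phi$ as above with the following property. Over every finite domain of size at least $\exp_k(n)$, $\Phi$ is true iff $w\in L$.*

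Combining these two lemmas with Section 3.1 gives our first result.

**Theorem 3.6.** *For every $k\ge1$, satisfiability for ML(∗) formulae of modal depth at most $k$ is $k$-$\mathrm{AExp_{Pol}}$-complete.*

## 4 ML(∗) is as Expressive as GML$^\pm$

### 4.1 Counting monotone properties

The *existential* formulae $\varepsilon$ and the formulae $\theta$ of $\mathrm{GML}^\pm$ are given by the following grammars, with $m\ge1$:
$$\begin{aligned}
\varepsilon&::=\top\mid\bot\mid p\mid\neg p\mid\varepsilon\wedge\varepsilon\mid\varepsilon\vee\varepsilon\mid\Diamond_{\ge m}\varepsilon,\\
\theta&::=\varepsilon\mid\neg\theta\mid\theta\wedge\theta\mid\Diamond\theta\mid\Diamond_{\ge m}\neg\varepsilon.
\end{aligned}$$
Thus $\Diamond$ is unrestricted, but counting applies only to existential formulae and their negations. If $s\le t$ and $s\models\varepsilon$, then $t\models\varepsilon$. This monotonicity yields
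$$\Diamond_{\ge m}\varepsilon\equiv\underbrace{\Diamond\varepsilon*\dots*\Diamond\varepsilon}_{m},\qquad\neg\Diamond_{\ge m}\neg\varepsilon\equiv(\neg\Diamond_{\ge m}\top)*\Box\varepsilon.\tag{1}$$

**Lemma 4.1.** *Every $\mathrm{GML}^\pm$ formula has an ML(∗) equivalent of no greater modal depth.*

For the converse we need a supply of existential formulae. The next lemma is a form of the preservation theorem of [12], and we include a short proof.

**Lemma 4.2.** *If $U\subseteq\mathbb T_h$ is upward closed for $\le_N$ within $\mathbb T_h$, then some existential formula $\varepsilon_U$ of modal depth at most $h$ defines $U$ within $\mathbb T_h$.*

### 4.2 Two laws that characterise ML(∗)

A *context* $C$ is a tree with a distinguished node. The tree $C[F]$ is obtained by attaching the members of $F$ as additional children of that node. Given a formula $\varphi$, write $F\sim G$ if $C[F]$ and $C[G]$ agree on $\varphi$ for every context $C$. This is a congruence: $F\sim G$ implies $F+H\sim G+H$ and $a[F]\sim a[G]$.

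We call $\varphi$ *$N$-stable* if the following hold for all trees $s,t,u,v$:
$$\begin{aligned}
&(\mathrm S_N)&N\cdot s+N\cdot t+u&\ \sim\ N\cdot s+N\cdot t+2\cdot u&&\text{whenever }s\le_Nu\le_Nt,\\
&(\mathrm T_N)&2\cdot u+v&\ \sim\ u+2\cdot v&&\text{whenever }u\simeq_Nv.
\end{aligned}$$
The *sandwich law* $(\mathrm S_N)$ says that a child cannot be counted when it has many smaller siblings and many larger ones. The *twin law* $(\mathrm T_N)$ says that children with the same small prunings can only be counted together.

An $N$-stable formula is $N'$-stable for all $N'\ge N$. A formula is *stable* if it is $N$-stable for some $N$.

**Lemma 4.3.** *Every ML(∗) formula is stable.*

The main case is the star. In a split, an extra copy of $u$ can imitate one of the many copies of $s$, and a missing copy can be imitated by one of the many copies of $t$.

**Lemma 4.4.** *Every stable formula of GML or ML(∗) has a $\mathrm{GML}^\pm$ equivalent of no greater modal depth.*

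The proof shows that two forests which $\mathrm{GML}^\pm$ cannot tell apart, at a suitable finite precision, can be rewritten into one another by the two laws.

Neither law can be dropped, as two examples on unlabelled trees show.

- The formula $\Diamond_{=2}\Diamond_{=1}\top$ of [1] violates every $(\mathrm S_N)$: let $s,u,t$ have zero, one and two leaf children, and attach the forests to a bare root. It satisfies $(\mathrm T_3)$, because $\simeq_3$ preserves having exactly one child, and both sides of the law contain three trees.
- The formula $\neg\Diamond_{\ge4}\top\wedge\Diamond_{\ge2}\Diamond\Box\bot$ satisfies $(\mathrm S_2)$. At the root, both sides of the law falsify it. Below the root, the law preserves bisimilarity of children. The formula violates every $(\mathrm T_N)$: let $v$ have $N$ children with one leaf child each, and let $u$ be $v$ with an extra leaf child. Then $u\simeq_Nv$ by Lemma 2.1, but only $u$ satisfies $\Diamond\Box\bot$.

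Lemmas 4.1, 4.3 and 4.4 together give our second result.

**Theorem 4.5.** *For every $h$, the formulae of modal depth at most $h$ of ML(∗) and of $\mathrm{GML}^\pm$ express the same properties. Moreover, for a GML formula $\varphi$, the following are equivalent:*

1. *$\varphi$ is equivalent to an ML(∗) formula;*
2. *$\varphi$ is stable;*
3. *$\varphi$ is equivalent to a $\mathrm{GML}^\pm$ formula of no greater modal depth.*

## 5 Expressibility in ML(∗) is PSpace-complete

Fix a GML formula $\varphi$. Let $\Sigma$ be its set of subformulae, with $g,d,B$ as in Section 2. We may take $P$ to be the set of propositions of $\varphi$, since other propositions in an equivalent formula can be replaced by $\bot$.

### 5.1 From trees to types

Whether $F\sim G$ depends only on the multisets of types in $F$ and $G$, so we use $\sim$ for such multisets too. We need two sets of triples of types.

- $\mathrm{Ch}$ consists of the triples $(\mathrm{tp}(s),\mathrm{tp}(u),\mathrm{tp}(t))$ with $s\le u\le t$.
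- $\mathrm{Tw}_h$ consists of the triples $(e,c,c')$ such that, for every $N$, there are $r\le_Nu\simeq_Nv$ in $\mathbb T_h$ of types $e,c,c'$ respectively.

There are finitely many triples. Hence there is a number $N_h$ such that the types of any $r\le_{N_h}u\simeq_{N_h}v$ in $\mathbb T_h$ form a triple of $\mathrm{Tw}_h$. We will not need to compute $N_h$.

**Lemma 5.1.** *The formula $\varphi$ is stable iff both of the following hold:*

1. *$g\cdot c_1+g\cdot c_3+c_2\sim g\cdot c_1+g\cdot c_3+2\cdot c_2$ for all $(c_1,c_2,c_3)\in\mathrm{Ch}$;*
2. *$2\cdot c+c'\sim c+2\cdot c'$ for all $(c,c,c')\in\mathrm{Tw}_d$.*

### 5.2 Computing the triples

The definition of $\mathrm{Tw}_h$ still quantifies over all $N$. We replace it by a recursion on $h$. An *$h$-item* is a triple of multisets of types of one of five forms, where $(e,c,c')\in\mathrm{Tw}_h$:
$$\begin{aligned}
\text{rigid:}&\quad(\emptyset,\,c,\,c'),\qquad(e,\,c,\,c');\\
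\text{absorbing:}&\quad(e,\ g\cdot c,\ g\cdot c'),\qquad(\emptyset,\ e+g\cdot c,\ g\cdot c'),\qquad(\emptyset,\ g\cdot c,\ e+g\cdot c').
\end{aligned}$$
The three components describe children of $r$, $u$ and $v$. A rigid item matches children one to one. In an absorbing item, the types $c$ and $c'$ have reached the counting threshold. Their multiplicities can therefore be raised until the extra child of type $e$ contributes no new small pruning.

**Lemma 5.2.** *$\mathrm{Tw}_0$ consists of the triples $(c,c,c)$ where $c$ is the type of a single node. $\mathrm{Tw}_{h+1}$ consists of the triples $(\mathrm{tp}(a[X]),\mathrm{tp}(a[Y]),\mathrm{tp}(a[Z]))$ where $a\subseteq P$ and $(X,Y,Z)$ is a finite, possibly empty, componentwise sum of $h$-items.*

Items can be guessed one at a time while only counters are stored, as in Tobies's algorithm for GML [11]. The other two tests we need reduce to GML satisfiability.

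**Lemma 5.3.** *Membership in $\mathrm{Ch}$, membership in $\mathrm{Tw}_d$, and the relation $\sim$ on multisets of types with binary multiplicities are decidable in polynomial space, with $\varphi$ part of the input.*

By Theorem 4.5 and Lemma 5.1, $\varphi$ is inexpressible in ML(∗) iff some triple violates one of the two conditions. Triples have polynomial size, so by Lemma 5.3 they can all be tried in polynomial space.

**Lemma 5.4.** *Unsatisfiability in ML reduces to expressibility of GML formulae in ML(∗).*

This completes our third result.

**Theorem 5.5.** *Deciding whether a GML formula is equivalent to an ML(∗) formula is PSpace-complete.*

## 6 Conclusion

On finite forests, the separating conjunction adds to modal logic precisely the ability to count children that satisfy an existential formula or its negation. The resulting fragment of GML can be recognised, up to equivalence, in polynomial space. Satisfiability at modal depth $k$ is $k$-$\mathrm{AExp_{Pol}}$-complete.

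We leave two questions open. One is how large an ML(∗) equivalent of a GML formula may have to be. The other is whether one can decide if two disjoint GML properties are separated by an ML(∗) formula.

## A Proofs of Section 2

### A.1 Proof of Lemma 2.1

(i) A pruning of $F+H$ or of $a[F]$ with at most $N$ nodes uses at most $N$ nodes of $F$. That part is also a pruning of $G$.

(ii) A pruning of $x+N\cdot y$ with at most $N$ nodes consists of at most $N$ trees, each a pruning of $y$. It is therefore a pruning of $N\cdot y$. The other direction is immediate. ∎

### A.2 Proof of Lemma 2.2

Fix a copy of $r$ in $t$. For each node of $t$ at depth less than $d$ and each $\psi\in\Sigma$, mark $g$ of its children satisfying $\psi$, or all of them if there are fewer. Let $t'$ be the closure of $r$ under taking marked children. Then $|t'|\le B|r|$.

By induction on $\psi\in\Sigma$, a node of $t'$ at depth $i$ satisfies $\psi$ in $t'$ iff it does in $t$, provided $\psi$ has modal depth at most $d-i$. Hence $\mathrm{tp}(t')=\mathrm{tp}(t)$.

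For the consequence, apply this to a pruning of $x$, with $r$ its root. We obtain a pruning of $x$ of the same type with at most $B$ nodes, and this is a pruning of $y$. ∎

## B Proofs of Section 3

### B.1 Proof of Lemma 3.1

We begin with a counting fact. Suppose that $|A|=_{\beta K}|A'|$ and that $A$ is distributed over at most $\beta$ bins. Then $A'$ can be distributed so that corresponding bin sizes are related by $=_K$.

This is clear if $|A|=|A'|$. Otherwise both sets have at least $\beta K$ elements, so some bin contains at least $K$ elements of $A$. Give every other bin its original size capped at $K$. At least $K$ elements of $A'$ remain, and we put them in the chosen bin. As $K\ge1$, empty bins stay empty.

**Claim.** *If $t\equiv_{h,\sigma+1}t'$ and $r\le t$, there is $r'\le t'$ with $r\equiv_{h,\sigma}r'$.*

The case $h=0$ is trivial. For $h+1$, take a class $E$ of $\equiv_{h,\sigma+1}$. Sort the children of $t$ in $E$ into bins according to the $\equiv_{h,\sigma}$-class of what remains of them in $r$, with one more bin for deleted children. There are at most $2I_{h,\sigma}$ bins. The counting fact distributes the children of $t'$ in $E$ so that bin sizes agree up to $K_{h,\sigma}$.

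Delete the children of $t'$ in the extra bin. By induction, each other child can be pruned into the class of its bin. Since $=_K$ is preserved by sums, doing this for all $E$ produces $r'$. The claim follows.

We now prove the lemma by structural induction, for all $h$ and $\sigma$ simultaneously. Formulae of modal depth 0 depend only on the root label, and Boolean connectives are immediate. For $\Diamond\psi$, trees related by $\equiv_{h+1,\sigma}$ have children in the same classes of $\equiv_{h,\sigma}$.

Finally, let $t\equiv_{h+1,\sigma+1}t'$, and let a split of $t$ as in (∗) witness $\psi_1*\psi_2$. Repeat the construction above with $2I_{h,\sigma}$ bins, which record the side of a child and its $\equiv_{h,\sigma}$-class after pruning. The claim supplies the required prunings of the children of $t'$. We obtain a split of $t'$ whose parts are $\equiv_{h+1,\sigma}$-equivalent to those of $t$, and the induction hypothesis applies. ∎

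### B.2 Proof of Lemma 3.2

For $j=0$, the root labels agree. For $j+1$, let $x\in V_j$. By (C2), $s$ has a child $s'$ with value $x$. It is a pruning of a child $t'$ of $t$, which has value $x$ by (C1) and induction. The roots of $s'$ and $t'$ agree on $b_i$. By (C3), $x$ belongs to component $i$ of the value of $s$ iff it belongs to that of $t$. ∎

### B.3 Proof of Lemma 3.3

We prove (i) and (ii) together by induction. Both are immediate for 0. Assume them up to $j$. In a coloured tree, children of different colours can be pruned independently. Conditions (C1)–(C3) and Lemma 3.2 also give the following, at every level.

> (†) Suppose $\gamma$ holds $X\in V_{j+1}$ at depth $\ell$. For each $x\in V_j$, the $\gamma$-child can be pruned so that $\gamma$ holds $x$ at depth $\ell+1$. In every pruning where it does, $@^{\ell+1}_\gamma b_i$ is true iff $x\in X_i$.

By (†) and the induction hypothesis, $\mathsf{eq}^\ell_{j+1}(\gamma.i,\delta.i')$ says that each $x\in V_j$ belongs to $X_i$ iff it belongs to $Y_{i'}$. This proves (ii).

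For (i), conjunct (a) expresses (C1). Given (C1), the conjuncts (c) say that $(\emptyset,\emptyset)$ occurs in every colour, which is necessary for (C2). Assume both from now on. Write $X\oplus_ix$ for the result of inserting $x$ into component $i$ of $X$. We show that, for fixed $\gamma,\delta,\eta,i$, the conjuncts (d) express:

> (‡) If a $\gamma$-child has value $X$ and $x\in V_{j-1}$, then some $\delta$-child has value $X\oplus_ix$.

The right parts of splits whose left part satisfies $\Box\neg\delta$ are exactly the prunings that keep all $\delta$-children. Consider such a pruning that satisfies $\rho\wedge\Box(\delta\Rightarrow\mathsf{code}_j)$. By Lemma 3.2, all $\delta$-children keep their values, and the remaining $\gamma$-child keeps its value $X$. If $j\ge1$, the colour $\eta$ holds some $x\in V_{j-1}$ at depth 2. If $j=0$, let $x$ be the index $m$ of the conjunct.

Every pair $(X,x)$ in the premise of (‡) arises in this way. For $j\ge1$, this is because an $\eta$-child exists by (c), and as a $j$-code it has children of all values.

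A further pruning satisfying $\rho\wedge\mathsf{reg}^1_j(\delta)$ preserves $X$ and $x$, and selects an arbitrary $\delta$-child with its value $Y$. There $\mathsf{add}$ says that $Y=X\oplus_ix$. This is immediate for $j=0$. For $j\ge1$, by (†) and induction, it says that every $y\in V_{j-1}$ satisfies
$$y\in Y_i\iff(y\in X_i\text{ or }y=x),\qquad y\in Y_{3-i}\iff y\in X_{3-i}.$$
Thus (d) expresses (‡).

By induction on $|X_1|+|X_2|$, conditions (c) and (‡) imply that every value $X$ occurs in every colour, which is (C2). Conversely, (C2) implies (‡).

Lastly, (b) says that children with equal values and different colours agree on $b_1$ and $b_2$. Under (C2) this is equivalent to (C3), since two children of the same colour and value can be compared with a third of another colour. ∎

### B.4 Proof of Lemma 3.4

Say that a tree $t$ *represents* a partial assignment $f$ over $D$ if it is coloured, its children are $(k-1)$-codes, and:

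- each assigned individual variable $x$ has exactly one child of its colour, whose value has first component $f(x)$;
- for each assigned relation variable $R$, the values of the $R$-children form the set $f(R)$;
- in every other colour, all values in $D^2$ occur.

Let $\psi$ be a subformula of $\Phi$, and let $f$ assign exactly the variables bound above it. We show by induction that, if $t$ represents $f$, then $t\models\tau(\psi)$ iff $D,f\models\psi$.

Boolean connectives are immediate, and equality follows from Lemma 3.3. By Lemmas 3.2 and 3.3, $\tau(R(x,y))$ holds iff some $R$-child has value $(f(x),f(y))$.

In the translation of a quantifier, the left conjunct allows the right part to lose only children of the quantified colour. The conjunct $\Box\,\mathsf{code}_{k-1}$ makes all surviving children keep their values. So a right part satisfying this conjunct, and $\Diamond_{=1}x$ in the case of an individual variable, represents an extension of $f$ to that variable. Every extension is obtained, because all values were available in that colour. This completes the induction.

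The models of $\mathsf{code}_k$ are the $k$-codes. They exist, and they represent the empty assignment. ∎

### B.5 Proof of Lemma 3.5

Take a one-tape alternating machine for $L$. Choose $n>|w|$, polynomial in $|w|$, so that all computations on $w$ halt in fewer than $\exp_k(n)$ steps and alternate at most $n$ times.

Given a linear order $<$ on a domain $D$ of size at least $\exp_k(n)$, a configuration is described by a fixed tuple $C$ of unary relations. A sequence of $|D|$ configurations is described by a fixed tuple $T$ of binary relations. There is a first-order formula $\mathrm{Run}_\exists(C,T,C')$ saying that:

- $T$ is a sequence of configurations that starts with $C$ and ends with $C'$;
- each entry after the first is a successor of the previous one if that one is existential and non-halting, and is a copy of it otherwise.

Define $\mathrm{Run}_\forall$ likewise for universal configurations. Let $A_0(C)$ say that $C$ is halting and accepting, and put
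$$A_{i+1}(C):=\exists T,C'\,\Big(\mathrm{Run}_\exists(C,T,C')\wedge\forall T',C''\,\big(\mathrm{Run}_\forall(C',T',C'')\Rightarrow A_i(C'')\big)\Big).$$
From a reachable configuration, the sequences $T$ describe exactly the maximal, possibly empty, existential or universal phases, because no computation has $|D|$ steps. Hence $A_{n+1}$ holds of the initial configuration iff $w\in L$.

Let $\Phi$ assert that there are a linear order and an initial configuration for $w$ satisfying $A_{n+1}$. Represent unary relations as diagonals of binary ones, and rename bound variables apart. The result has polynomial size. ∎

## C Proofs of Section 4

### C.1 Proof of Lemma 4.1

It suffices to prove the equivalences (1), which can then be applied from the inside out.

If $m$ children satisfy $\varepsilon$, place them intact in different parts. Conversely, a split into $m$ parts satisfying $\Diamond\varepsilon$ gives $m$ distinct children with prunings satisfying $\varepsilon$. These children satisfy $\varepsilon$ by monotonicity.

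If fewer than $m$ children falsify $\varepsilon$, send them to the left and send the others intact to the right. Conversely, in a split witnessing $(\neg\Diamond_{\ge m}\top)*\Box\varepsilon$, every child sent to the right satisfied $\varepsilon$ before pruning. Fewer than $m$ children are sent to the left. ∎

### C.2 Proof of Lemma 4.2

For $r=a[r_1+\dots+r_m]$, define
$$\varepsilon_r:=\bigwedge_{p\in a}p\wedge\bigwedge_{p\in P\setminus a}\neg p\wedge\bigwedge_{\emptyset\ne J\subseteq\{1,\dots,m\}}\Diamond_{\ge|J|}\bigvee_{i\in J}\varepsilon_{r_i}.$$
By induction and Hall's marriage theorem, $t\models\varepsilon_r$ iff $r\le t$. The modal depth of $\varepsilon_r$ is the height of $r$. Now take
$$\varepsilon_U:=\bigvee_{s\in U}\ \bigwedge_{r\le s,\ |r|\le N}\varepsilon_r,$$
which has only finitely many distinct disjuncts. ∎

### C.3 Proof of Lemma 4.3

We use structural induction. Propositions are stable, and stability is preserved by Boolean connectives.

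If $\psi$ is $N$-stable, so is $\Diamond\psi$. A law applied at the root preserves the set of subtrees at its children. A law applied lower changes one child, and preserves the truth of $\psi$ there.

Consider $\varphi=\psi_1*\psi_2$. By Lemma 3.1, both $\psi_i$ have GML equivalents. Let $\Sigma$ consist of the subformulae of these equivalents. A *placement* of a forest assigns to each member $x$ a bin $(i,c)$, where $i\in\{1,2\}$ and $c$ is the type of a pruning of $x$. Its *profile* lists the bin sizes, capped at $g$. By (∗), the truth of $\varphi$ in $a[F]$ depends only on $a$ and on the set of profiles of placements of $F$.

There are at most $\beta=2^{|\Sigma|+1}$ bins. Put $N=\max(B,\beta g+1)$. By Lemma 2.2, if $x\le_Ny$, then every bin available to $x$ is available to $y$. Replacing a child of the root by a $\simeq_N$-equivalent tree therefore preserves the truth value of $\varphi$.

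This proves $(\mathrm T_N)$ at the root. It also proves both laws below the root. Indeed, by Lemma 2.1, the two sides of either law are $\simeq_N$-equivalent, and they remain so inside any context.

It remains to treat $(\mathrm S_N)$ at the root. Let $F=H+N\cdot s+N\cdot t+u$, with $s\le_Nu\le_Nt$.

- In a placement of $F$, some bin contains more than $g$ copies of $s$. Putting the extra $u$ there gives a placement of $F+u$ with the same profile.
- In a placement of $F+u$, some bin contains more than $g$ copies of $t$. Remove one $u$, and move one of those copies to the bin that $u$ occupied. This gives a placement of $F$ with the same profile.

Hence $a[F]$ and $a[F+u]$ agree on $\varphi$. ∎

### C.4 Proof of Lemma 4.4

Let $\varphi$ be $N$-stable. We construct, for every $h$, a finite partition of $\mathbb T_h$ into *blocks* with two properties:

- each block is defined within $\mathbb T_h$ by a $\mathrm{GML}^\pm$ formula of modal depth at most $h$;
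- if $a[F]$ and $a'[G]$ share a block, then $a=a'$ and $F\sim G$.

Trees in one block are then $\sim$-equivalent and agree on $\varphi$. When $h$ is the modal depth of $\varphi$, it follows that $\varphi$ is equivalent on $\mathbb T_h$ to a disjunction of block formulae. Both have modal depth at most $h$, so they are equivalent on all trees.

For $h=0$, partition by labels. Suppose the partition of $\mathbb T_h$ is given. Let $Q$ be the finite poset of $\simeq_N$-classes of $\mathbb T_h$. For $q\in Q$, write ${\uparrow}q$ and ${\downarrow}q$ for the unions of the classes above and below $q$, including $q$ itself.

A *cell* is a nonempty intersection of a block with a class in $Q$. By Lemma 4.2, each cell is $\mathrm{GML}^\pm$-definable within $\mathbb T_h$ at modal depth at most $h$. Let $\nu$ be the number of cells, and put $M=(2N+1)\nu$.

Place $a[F],a'[G]\in\mathbb T_{h+1}$ in the same block if $a=a'$, the forests $F$ and $G$ meet the same cells, and $F(U)=_MG(U)$ for every $U\subseteq\mathbb T_h$ that is upward or downward closed for $\le_N$. These blocks are defined by Boolean combinations of propositions, formulae $\Diamond\theta$ with $\theta$ defining a cell, and formulae $\Diamond_{\ge m}\varepsilon_U$ and $\Diamond_{\ge m}\neg\varepsilon_U$ with $U$ upward closed and $m\le M$. This gives the first property.

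For the second, let $a[F]$ and $a[G]$ share a block. We show $F\sim G$ in three steps.

*Step 1: equal supports.* Replace every member of $F$ and $G$ by a fixed representative of its cell. By induction, this preserves the $\sim$-classes of both forests. It also preserves their counts in each $q\in Q$. Now $F$ and $G$ have the same support, of size at most $\nu$.

*Step 2: classes with equal counts.* Suppose $F(q)=G(q)$ but the forests differ on $q$. Then some $u\in q$ occurs more often in $F$ than in $G$, and some $v\in q$ occurs less often. As the supports are equal, $F$ contains $2\cdot u+v$. By $(\mathrm T_N)$, we may replace one $u$ by $v$. This preserves the support and all class counts. After finitely many such moves, $F$ and $G$ coincide on every class $q$ with $F(q)=G(q)$.

*Step 3: classes with unequal counts.* Let $u$ be a tree whose multiplicities still differ. Its class $q$ satisfies $F(q)\ne G(q)$.

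If $F({\uparrow}q)<M$, then $F$ and $G$ have equal counts in both ${\uparrow}q$ and ${\uparrow}q\setminus q$, as these sets are upward closed. Subtracting gives $F(q)=G(q)$, a contradiction. Hence $F({\uparrow}q)\ge M$, and similarly $F({\downarrow}q)\ge M$.

By the choice of $M$, there are trees $s\le_Nu\le_Nt$ such that $s$ and $t$ each occur at least $2N+1$ times in $F$. So $F$ contains $N\cdot s+N\cdot t+u$, even if some of these trees coincide. By $(\mathrm S_N)$, we have $H\sim H+u$ for every forest $H$ containing $F$.

Adding copies one at a time, we get $F\sim\max(F,G)$, where multiplicities are maximised pointwise. The same argument gives $G\sim\max(F,G)$. Hence $F\sim G$. ∎

## D Proofs of Section 5

### D.1 Proof of Lemma 5.1

For $N\ge g$, having $N$ siblings of a type has the same effect as having $g$. If $\varphi$ is $N$-stable, with $N\ge g$, both conditions follow by applying the laws to witnesses of the triples.

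Conversely, assume the conditions, and let $N\ge\max(g,B^2,N_d)$.

Suppose $s\le_Nu\le_Nt$. Lemma 2.2 gives $s'\le s$ of the same type as $s$, with $|s'|\le B$. Thus $s'\le u$. A second application gives $u'$ of the same type as $u$, with $s'\le u'\le u$ and $|u'|\le B^2$. Thus $u'\le t$. The types of $s,u,t$ therefore form a triple in $\mathrm{Ch}$, and condition 1 yields $(\mathrm S_N)$.

Suppose $u\simeq_Nv$. Cutting both trees at height $d$ preserves this relation and their types. Hence $(\mathrm{tp}(u),\mathrm{tp}(u),\mathrm{tp}(v))\in\mathrm{Tw}_d$, and condition 2 yields $(\mathrm T_N)$. ∎

### D.2 Proof of Lemma 5.2

Single nodes are related by $\le_N$ iff their labels agree, which settles $\mathrm{Tw}_0$.

*Every sum of items gives a triple in $\mathrm{Tw}_{h+1}$.* Let $N\ge g$. For each item, choose trees $r\le_Nu\simeq_Nv$ in $\mathbb T_h$ of types $e,c,c'$. In the item, replace $e,c,c'$ by these trees and $g$ by $N$. By Lemma 2.1(ii), this gives a triple of forests related as $E\le_NF\simeq_NG$.

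By Lemma 2.1(i), these relations survive summing over all items and adding a root labelled $a$. Replacing $g$ by $N$ does not affect the types of the roots. We thus have witnesses for every $N\ge g$, and hence for every $N$.

*Every triple in $\mathrm{Tw}_{h+1}$ comes from a sum of items.* Let $Q$ be the poset of $\simeq_{N_h}$-classes of $\mathbb T_h$. Put $L=g\,2^{|\Sigma|}$ and $M=L|Q|$.

By Lemma 2.2, applied to its own subformulae, each existential formula is preserved upward by $\le_N$ for all large $N$. Choose $N\ge B$ so large that this holds for every $\Diamond_{\ge m}\varepsilon_U$ with $m\le M$ and $U\subseteq\mathbb T_h$ upward closed for $\le_{N_h}$.

Take witnesses $a[E]\le_Na[F]\simeq_Na[G]$ of the given triple. Then $F(U)=_MG(U)$ for all such $U$. By Lemma 2.2, we may shrink $a[E]$ to at most $B$ nodes without changing its type. We may then fix an injection sending each member of $E$ to a member of $F$ of which it is a pruning.

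Call $q\in Q$ *big* if $F(q)\ge L$ and $G(q)\ge L$. Call $q$ *covered* if it is below or equal to a big class.

**Claim.** *If $q$ is not covered, then $F(q)=G(q)<L$.*

We argue by descending induction in $Q$. The classes strictly above $q$ are not covered, so the claim holds for them. As $q$ is not big, we may assume by symmetry that $F(q)<L$. Then $F({\uparrow}q)<M$, so $F({\uparrow}q)=G({\uparrow}q)$. Subtracting the counts of the classes strictly above $q$ proves the claim.

In each uncovered class, match the members of $F$ bijectively with those of $G$. For a matched pair $x,y$, take the rigid item $(\mathrm{tp}(z),\mathrm{tp}(x),\mathrm{tp}(y))$ if some $z\in E$ is sent to $x$. Otherwise take $(\emptyset,\mathrm{tp}(x),\mathrm{tp}(y))$. Both are items by the definition of $N_h$, applied to $z,x,y$ or to $x,x,y$.

Every remaining member $z$ of $E$, $F$ or $G$ lies $\le_{N_h}$-below the members of some big class $q$. By the choice of $L$, there are types $c,c'$ such that $F$ has at least $g$ members in $q$ of type $c$, and $G$ has at least $g$ members in $q$ of type $c'$. Then $(\mathrm{tp}(z),c,c')\in\mathrm{Tw}_h$. Take the absorbing item that puts $\mathrm{tp}(z)$ in the component from which $z$ came.

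Let $(X,Y,Z)$ be the sum of all these items. Then $X$ is the multiset of types of $E$. The multiset $Y$ is that of $F$, plus further copies of types that already occur at least $g$ times in $F$. The same holds for $Z$ and $G$. So $a[X],a[Y],a[Z]$ have the required types. ∎

### D.3 Proof of Lemma 5.3

*Membership in $\mathrm{Ch}$.* For $c\subseteq\Sigma$, let $\chi_c$ be the conjunction of the formulae in $c$ and the negations of those in $\Sigma\setminus c$. For propositional $\alpha$, define $\psi^\alpha$ by recursively replacing $\Diamond_{\ge m}\theta$ with $\Diamond_{\ge m}(\alpha\wedge\theta^\alpha)$. This evaluates $\psi$ in the pruning reachable from the root through $\alpha$-nodes. With fresh propositions $y,z$, we have $(c_1,c_2,c_3)\in\mathrm{Ch}$ iff the GML formula
$$\chi_{c_1}^{y\wedge z}\wedge\chi_{c_2}^{y}\wedge\chi_{c_3}$$
is satisfiable.

*Membership in $\mathrm{Tw}_d$.* We follow Lemma 5.2 nondeterministically. Level 0 is checked directly. At level $h+1$, guess a label $a$ and keep $3|\Sigma|$ binary counters, capped at $g$. They record how many members of $X$, $Y$ and $Z$ contain each formula.

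Repeatedly guess a triple, verify recursively that it lies in $\mathrm{Tw}_h$, choose one of its five items, and update the counters. At some point stop, and compare the three resulting types with the input. The recursion has $d+1$ levels, each using polynomial space. Savitch's theorem removes the nondeterminism.

*The relation $X\sim Y$.* A context whose distinguished node has depth at least $d$ cannot separate $X$ from $Y$. For each $j<d$, we mark a path of length $j$ with a fresh proposition $z$, using
$$\pi_j:=\top,\qquad\pi_i:=\Diamond_{=1}z\wedge\Diamond(z\wedge\pi_{i+1})\quad(i<j).$$
Let $X(\psi)$ be the number of members of $X$ containing $\psi$. Define translations $\psi^{i,X}$ that fix propositions, commute with Boolean connectives, and satisfy
$$\begin{aligned}
(\Diamond_{\ge m}\psi)^{i,X}&:=\Diamond_{\ge m}\big((z\wedge\psi^{i+1,X})\vee(\neg z\wedge\psi)\big)\qquad(i<j),\\
(\Diamond_{\ge m}\psi)^{j,X}&:=\Diamond_{\ge\max(0,\,m-X(\psi))}\psi.
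\end{aligned}$$
By descending induction on $i$, the formula $\psi^{i,X}$ holds at the $i$-th node of the path iff $\psi$ holds there after trees with types $X$ are attached at the end of the path.

Hence $X\not\sim Y$ iff $\pi_0\wedge\neg(\varphi^{0,X}\Leftrightarrow\varphi^{0,Y})$ is satisfiable for some $j<d$. Each modal clause makes at most one recursive call, so these GML formulae have polynomial size. ∎

### D.4 Proof of Lemma 5.4

Given an ML formula $\theta$, take a fresh proposition $p$. With the relativisation of Section D.3, put
$$\varphi:=\theta^p\wedge\Diamond_{\ge2}(\neg p\wedge\Diamond_{=1}\top).$$
If $\theta$ is unsatisfiable, then $\varphi\equiv\bot$, which is in ML(∗).

Otherwise, let $C$ be a tree model of $\theta$ with $p$ true everywhere and with the root distinguished. Let $s,u,t$ be the unlabelled trees with zero, one and two leaf children. For every $N$, the formula $\varphi$ fails in $C[N\cdot s+N\cdot t+u]$ and holds in $C[N\cdot s+N\cdot t+2\cdot u]$. So $\varphi$ is not stable, and by Theorem 4.5 it has no ML(∗) equivalent. ∎
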